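\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Pressure functions of group extended Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

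\begin{abstract}
We determine which functions occur as the Gurevi\v c pressure of a group extension of a finite state Markov shift along a compact affine family of H\"older potentials. They are precisely the Lipschitz functions which are strongly convex apart from directions in which they are affine. All of them already arise from symmetric random walks on finitely generated groups. Up to rescaling, every strongly convex Lipschitz function also occurs as Kesten's spectral radius and as the Poincar\'e exponent of a normal subgroup of a free group. For regular covers of closed hyperbolic surfaces we show that, above $1/2$ and up to rescaling, the critical exponent along an analytic family in Teichm\"uller space is an arbitrary semiconvex Lipschitz function.
\end{abstract}

\keywords{thermodynamic formalism; Gurevi\v c pressure; group extensions; phase transitions; spectral radius; critical exponent}
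\subjclass[2020]{37D35; 20F06; 60B15; 30F35}
\maketitle

\section{Introduction and statement of main results}

Let $\Sigma\subset I^{\N}$ be a topological Markov shift over a finite alphabet $I$, with left shift $\sigma$, and let $\Pi$ be a map from $I$ to a countable group $G$. The skew product
\[
\Sigma\times G\to\Sigma\times G,\qquad(x,g)\mapsto(\sigma x,g\,\Pi(x_1)),
\]
is a countable state Markov shift with alphabet $I\times G$, called a \emph{group extension} of $\Sigma$. We always assume that it is irreducible. We extend $\Pi$ multiplicatively to words and put
\[
\Omega_n:=\{x\in\Sigma:\sigma^nx=x,\ \Pi(x_1\cdots x_n)=1\}.
\]
For a H\"older continuous $\varphi:\Sigma\to\R$ with Birkhoff sums $S_n\varphi$, the \emph{Gurevi\v c pressure} of the extension is
\[
\PP_G(\varphi):=\limsup_{n\to\infty}\frac1n\log Z_n(\varphi),\qquad Z_n(\varphi):=\sum_{x\in\Omega_n}\e^{S_n\varphi(x)}.
\]
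In the basic example, $I$ consists of the generators of the free group $\FF_k$ and their inverses, $\Sigma=I^{\N}$, and $G=\FF_k/N$. We call a function on this shift \emph{symmetric} if it depends only on the first letter and takes the same value at $a$ and $a^{-1}$.

Jaerisch, Kesseb\"ohmer and Lamei \cite[Section 3.2]{JKL14} expressed the amenability criteria of Kesten \cite{Kes59} and Grigorchuk \cite{Gri80} in these terms: $\FF_k/N$ is amenable if and only if $\PP_G(0)$ equals the entropy of the base. In view of the work of Brooks \cite{Bro85}, they expected this to persist for H\"older potentials. Stadlbauer \cite{Sta13} confirmed this under a weak symmetry assumption, and versions without symmetry were obtained in \cite{Jae15,DS21}. For amenable $G$ and symmetric potentials the pressure is therefore that of the base, which is real analytic \cite{Rue78}.

For non-amenable $G$ these theorems say that the pressure drops, but they do not describe the resulting function of the potential. For random walks on free products there are explicit formulae, which exhibit isolated phase transitions (see \cite[Section 9]{Woe00} and \cite{CG12}). Kassabov and Pak \cite{KP24} showed that, for one fixed potential, there are continuum many values. The purpose of this paper is to determine all the functions which occur.

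\subsection*{The possible pressure functions}

Throughout, $K\subset\R^d$ denotes a non-empty compact convex set.

\begin{defn}
A function $Q:K\to\R$ is \emph{strongly convex} if $Q(t)-c|t|^2$ is convex for some $c>0$. It is \emph{semiconvex} if this holds for some $c\in\R$.
\end{defn}

\begin{thm}[Classification of pressure functions]\label{thm:main}
For $Q:K\to\R$ the following are equivalent.
\begin{enumerate}
\item There are an irreducible group extension of a finite state Markov shift and H\"older continuous functions $\varphi_0,\dots,\varphi_d$ such that
\[
\PP_G(\varphi_0+t_1\varphi_1+\dots+t_d\varphi_d)=Q(t)\quad\text{for all }t\in K.
\]
\item The same holds with $G$ a quotient of some $\FF_k$, with the full shift over the $2k$ symmetric generators, and with symmetric functions $\varphi_0,\dots,\varphi_d$.
\item We have $Q=Q_0+Q_1\circ\mathrm{pr}$, where $Q_0$ is affine, $\mathrm{pr}:\R^d\to\R^d$ is linear, and $Q_1$ is Lipschitz and strongly convex on $\mathrm{pr}(K)$.
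\end{enumerate}
\end{thm}

\begin{example}
Let $K=[0,1]$ and let $(r_n)$ enumerate its rational points. The function $t^2+\sum_n2^{-n}|t-r_n|$ gives a symmetric random walk model with a dense set of first order phase transitions. Likewise, the pressure can be $C^\infty$ and nowhere analytic, or it can be $C^1$ with a derivative which is not absolutely continuous.
\end{example}

Irregular pressure functions are known in two other settings. Sarig \cite{Sar01} constructed examples on general countable state Markov shifts. On finite state shifts, Kucherenko and Quas \cite{KQ22} realised prescribed convex functions by potentials which are merely continuous (see also \cite{HLT26}). In Theorem \ref{thm:main}(2) the potentials are given by finitely many numbers, so the irregularity has to come from the group.

\subsection*{Spectral radii and Poincar\'e exponents}

For a symmetric probability measure $\mu$ on the generators of $\FF_k$, let $\rho(G,\mu)$ be the spectral radius of the random walk on the quotient $G$. A positive symmetric function $\psi$ assigns a length $\psi(w)=\sum_i\psi(w_i)$ to each reduced word $w\in\FF_k$. The \emph{Poincar\'e exponent} $\delta(N,\psi)$ of a subgroup $N$ is the abscissa of convergence of $\sum_{w\in N}\e^{-\delta\psi(w)}$. In the language of \cite{JKL14}, it is the $\psi$--induced pressure of the zero potential with respect to the reduced words in $N$.

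\begin{thm}\label{thm:kesten}
Let $Q:K\to\R$ be Lipschitz and strongly convex. Each of the following holds for some $k$ depending only on $d$, some normal subgroup $N$ of $\FF_k$, and some $c_0\in\R$, $c_1>0$.
\begin{enumerate}
\item There is an affine family $(\mu_t)$ of fully supported symmetric probability measures on the generators with $\rho(\FF_k/N,\mu_t)=c_0+c_1Q(t)$ for all $t\in K$.
\item There is an affine family $(\psi_t)$ of positive symmetric functions with $\delta(N,\psi_t)=c_0+c_1Q(t)$ for all $t\in K$.
\end{enumerate}
\end{thm}

\subsection*{Regular covers of closed hyperbolic surfaces}

Let $\mathcal S$ be a closed orientable surface of genus at least two. Each point $X$ of its Teichm\"uller space turns a subgroup $N<\pi_1(\mathcal S)$ into a Fuchsian group, whose critical exponent we denote by $\delta(N,X)$. If $N$ is finitely generated, then $\delta(N,X)$ is real analytic in $X$ \cite{Rue82,AR97}. If $N$ is normal with amenable quotient, then $\delta(N,X)=1$. For general normal subgroups the answer is as follows.

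\begin{thm}[Critical exponents of regular covers]\label{thm:surface}
A function $Q:K\to\R$ is Lipschitz and semiconvex if and only if there are a closed surface $\mathcal S$, a normal subgroup $N$ of $\pi_1(\mathcal S)$, a real analytic map $t\mapsto X_t$ from a neighbourhood of $K$ to the Teichm\"uller space of $\mathcal S$, and $c_0\in\R$, $c_1>0$, such that
\[
\delta(N,X_t)=c_0+c_1Q(t)>\tfrac12\quad\text{for all }t\in K.
\]
The genus of $\mathcal S$ can be chosen to depend only on $d$.
\end{thm}

Thus, along an analytic arc, the critical exponent of a fixed regular cover can have a dense set of corners. Since every $C^2$ function is semiconvex, it can also attain its maximum exactly on any prescribed non-empty compact subset of the arc. A failure of analyticity for infinitely generated groups was discovered by Astala and Zinsmeister \cite{AZ94}, see also \cite{Bis06}. Their results concern the dimension of the full limit set under quasi-Fuchsian deformations of the infinite surface. In Theorem \ref{thm:surface} all deformations are lifted from the closed surface.

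\begin{rem}
The ranks and genera in our construction are very large, and the groups are given by infinite presentations. We do not classify pressure functions for a prescribed base and prescribed potentials, nor on unbounded parameter sets.
\end{rem}

\subsection*{Method of proof}

The Gurevi\v c pressure is the supremum of the pressures of finite subsystems. We build a group containing a sequence of finite subsystems whose pressure functions almost touch the graph of $Q$ from below at a dense set of points. The difficulty is to obtain exact equality, since all these subsystems and all their translates interact.

Our group is a graph-wreath product (cf.\ \cite{KM16}) over one of Osajda's groups containing expanders \cite{Osa20}. The $n$-th subsystem consists of the $n$-th expander together with a commuting family of finite lamp groups above it, and the proportions of the different types of lamps determine its slope. The key estimate is a Hardy type inequality (Lemma \ref{lem:hardy}), which bounds the curvature of these pressure functions uniformly in $n$.

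We borrow the splitting of a generator of a graph product into diagonal and off-diagonal parts, as in \cite{CKL21}, and the IMS localisation formula and Agmon's weighted estimates from the theory of Schr\"odinger operators \cite{CFKS87,Agm82}. The passage to surfaces follows the approximation of small eigenvalues by graph Laplacians in \cite{Bur90}.

Section \ref{sec:convex} shows that strong convexity is necessary. Section \ref{sec:groups} constructs the groups, and Section \ref{sec:real} proves a general realisation theorem. The three results above are deduced in Section \ref{sec:proofs}.

\section{Strong convexity of the Gurevi\v c pressure}\label{sec:convex}

In this section we consider an arbitrary irreducible group extension of a finite state Markov shift. We call a H\"older continuous function $f$ \emph{degenerate} if $S_nf(x)/n$ takes the same value for all $n$ and all $x\in\Omega_n$. Adding such a function to a potential adds this value to the pressure. The following variance estimate is in the spirit of \cite{Gin67}.

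\begin{prop}\label{prop:convex}
Let $\varphi_0$ be H\"older continuous, and let $\mathcal V$ be a finite dimensional space of H\"older continuous functions whose only degenerate element is $0$. Then $\PP_G$ is strongly convex on every bounded convex subset of $\varphi_0+\mathcal V$.
\end{prop}

\begin{proof}
Let $\varphi$ range over the given subset. By compactness it suffices to bound the second derivative from below in all directions $f$ near a fixed unit vector of $\mathcal V$. The positive constants $c,C$ below are uniform in $\varphi$, $f$ and $n$.

Fix $a\in I$. A \emph{loop} is a word $\omega$ such that $\omega_1=a$, $\omega a$ is admissible and $\Pi(\omega)=1$. By irreducibility, for every letter $b$ there are words $\omega_b,\omega_b'$ with trivial image in $G$, the first leading from $a$ to $b$ and the second from $b$ to $a$. After appending powers of $\omega_b\omega_b'$ to $\omega_b'$, we may assume that $L_0:=|\omega_b\omega_b'|$ does not depend on $b$. Every $x\in\Omega_n$ then gives a loop $\tilde x:=\omega_{x_1}x_1\cdots x_n\omega'_{x_1}$ of length $n+L_0$.

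Apply this to two points on which $f$ has different averages, with $n$ a large common period, and append a fixed loop to both results. We obtain loops $\alpha,\alpha'$ with the same length $L$ and the same last letter. By bounded distortion, replacing one occurrence of $\alpha$ by $\alpha'$ in the period word of a periodic point increases the Birkhoff sum of $f$ by at least $1$. Put $L_1:=L+L_0$.

For large multiples $n$ of $L_1$, equip $\Omega_n$ with the probability $\mathbb P$ proportional to $\e^{S_n\varphi}$. For $i\in\Z/n\Z$ let $A_i$ and $A_i'$ be the events that $\alpha$, respectively $\alpha'$, occurs at position $i$. The replacement is a bijection $r_i:A_i\to A_i'$. The functions
\[
Y_i:=\1_{A_i'}\exp(S_n\varphi\circ r_i^{-1}-S_n\varphi)-\1_{A_i}
\]
are uniformly bounded, and for every function $F$ on $\Omega_n$ we have
\[
\mathbb E(Y_iF)=\mathbb E\big(\1_{A_i}(F\circ r_i-F)\big).
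\]
If the blocks at $i$ and $j$ are disjoint, then by H\"older continuity $Y_j\circ r_i-Y_j$ is exponentially small in the cyclic distance between $i$ and $j$. Hence $Y:=\sum_iY_i$ satisfies
\[
\mathbb EY=0,\qquad\mathbb EY^2\le Cn,\qquad\mathbb E(Y\,S_nf)\ge n\,\mathbb P(A_1).
\]
The map $x\mapsto(\alpha\tilde x)^\infty$ from $\Omega_{n-L_1}$ to $A_1$ is at most $|I|$-to-one and changes Birkhoff sums by a bounded amount. So $\mathbb P(A_1)\ge cZ_{n-L_1}/Z_n$, and the Cauchy--Schwarz inequality gives
\[
\frac{d^2}{ds^2}\Big|_{s=0}\frac1n\log Z_n(\varphi+sf)=\frac1n\operatorname{Var}(S_nf)\ge c\Big(\frac{Z_{n-L_1}(\varphi)}{Z_n(\varphi)}\Big)^2.
\]
Now average over $n=jL_1$ with $m<j\le2m$. By the inequality of arithmetic and geometric means, the average of the functions $n^{-1}\log Z_n$ has second derivative at least $c(Z_{mL_1}/Z_{2mL_1})^{2/m}$. This is bounded away from zero, because $|\log Z_{jL_1}|\le Cj$.

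Finally, the sums over loops are supermultiplicative up to a constant, and the map $x\mapsto\tilde x$ shows that they have growth rate $\PP_G$. Thus $(jL_1)^{-1}\log Z_{jL_1}\to\PP_G$ pointwise. The averages converge to $\PP_G$ as well, and the uniform convexity bound passes to the limit.
\end{proof}

\section{Construction of the groups}\label{sec:groups}

We first describe a base group containing a sequence of expanders. We then attach lamps to it, and show that the norm of a certain convolution operator can be large only near well separated finite sets.

\subsection{The base group}

By \cite{LPS88} there are finite connected bipartite $6$-regular graphs $\Theta_n$ whose girths $\gamma_n$ increase to infinity, whose diameters are $O(\gamma_n)$, and whose second largest eigenvalues are at most $2\sqrt5$. After passing to a subsequence, Osajda's theorem \cite[Theorem 2.7]{Osa20} labels their oriented edges by finitely many letters and their formal inverses, with two properties. Different edges leaving a vertex have different labels. Moreover, the label of a non-backtracking path of length at least $\gamma_n/100$ in $\Theta_n$ occurs on no other path in $\bigsqcup_l\Theta_l$.

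We refine the labelling by a proper edge colouring with six colours, which exists because the graphs are bipartite. Both properties persist, and now labels leaving the same vertex have different colours. Let $S$ be the set of refined labels and their inverses. We fix $d\ge1$ and
\[
\eta:=10^{-3},\qquad\tau:=\eta^2/|S|,
\]
as well as integers $\Lambda$ and $q$ with
\begin{equation}\label{eq:constants}
\Lambda\ge4|S|^2/\tau,\qquad(\Lambda+1)q^{-1/2}\le\tau.
\end{equation}

Later we will choose positive integers $R_n$ and pass to a further subsequence satisfying $\gamma_n\ge100R_n$, keeping $S$ unchanged. Assume that this has been done, and let
\[
B:=\big\langle S\mid\text{labels of closed paths in the graphs }\Theta_n\big\rangle.
\]
Let $D_n$ be the image of a label preserving map from $\Theta_n$ to the Cayley graph of $B$. We call the translates $D=gD_n$, $g\in B$, \emph{cells}, and we write $\gamma(D):=\gamma_n$.

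\begin{lem}\label{lem:cells}
The cells have the following properties.
\begin{enumerate}
\item Each $gD_n$ is a convex isometric copy of $\Theta_n$. Cells $D,D'$ belonging to different pairs $(g,n)$ meet in a set of diameter less than $\gamma(D)/100$.
\item Every simple closed path in the Cayley graph contains a geodesic segment of length $\gamma(D)/2$ lying in some cell $D$.
\item Three pairwise intersecting cells have a common vertex.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (1) is \cite[Lemma 2.15]{GS18}. The second follows because a geodesic between two common vertices lies in both cells, so that its label occurs twice.

By \cite[Lemma 2.4]{GS18}, a simple closed path bounds a van Kampen diagram whose faces are labelled by simple cycles of the graphs, and in which each interior arc is shorter than $1/100$ of the boundary of each adjacent face. Greendlinger's lemma \cite[Section V.4]{LS77} therefore gives a subpath $p$ which is part of a simple cycle $r$ in a cell $D$, with $|p|>0.97|r|$. This implies (2).

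Suppose that (3) fails. Choose one vertex in each pairwise intersection so that the perimeter of the resulting geodesic triangle is minimal. The triangle is a simple closed path with one side in each of the three cells. Its corners cut the corresponding $p$ into at most four parts. A part lying on a side whose cell differs from $D$ has length less than $|r|/100$. If $D$ is one of the three cells, then $p$ avoids the opposite corner. So at most one part lies on the side in $D$, and this part is geodesic and has length at most $|r|/2$. Hence $|p|\le0.54|r|$, a contradiction.
\end{proof}

\subsection{Lamps}

Let $J:=\{*,0,\pm1,\dots,\pm d\}$ and $V:=B\times J$. We call $b$ the \emph{site} of $(b,j)\in V$. Our group depends on a sequence of sets $C_n$ with
\[
D_n\times\{*\}\subset C_n\subset D_n\times J.
\]
Two distinct elements of $V$ are \emph{adjacent} if there is a cell $gD_n$ containing both sites such that either the sites are at distance at most $\gamma_n/50$, or both elements belong to $gC_n$. A \emph{clique} is a set of pairwise adjacent elements. A \emph{spine} of $gC_n$ is a subset of $gC_n$ which projects bijectively onto the vertices of a geodesic segment of length $\gamma_n/2$.

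\begin{lem}\label{lem:cliques}
The following holds for every choice of the sets $C_n$.
\begin{enumerate}
\item If the sites of $v,v'\in gC_n$ are more than $\gamma_n/25$ apart, then every element adjacent to both $v$ and $v'$ lies in $gC_n$.
\item If a clique contains no spine, then its sites span a forest of degree at most $6$ in the Cayley graph of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
ad (1): Let $D=gD_n$. Suppose that an element outside $gC_n$, with site $b$, is adjacent to $v$ and $v'$. If $b\in D$, then by the definition of adjacency and Lemma \ref{lem:cells}(1), $b$ is within $\gamma_n/50$ of both sites, which is impossible. If $b\notin D$, then $b$ is joined to the two sites by cells different from $D$. By Lemma \ref{lem:cells}(3) these cells have a vertex in common with $D$. This vertex is within $\gamma_n/100$ of both sites, which is again impossible.

ad (2): Suppose that the sites span a cycle. It contains a geodesic segment of length $\gamma_n/2$ in some $gD_n$. Choose an element of the clique above each vertex of the segment. Each of these is adjacent to one whose site is at least $\gamma_n/4$ away, and hence lies in $gC_n$. So they form a spine.

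Next, let $b,bs,bs'$ be sites of the clique with $s\neq s'$ in $S$. Then $bs$ and $bs'$ lie in a common cell. By convexity this cell contains the geodesic $(bs,b,bs')$, so $s$ and $s'$ have different colours.
\end{proof}

Let $W$ be the graph product of copies $L_v$, $v\in V$, of $\Z/q\Z$. This is their free product modulo the relations that $L_v$ and $L_{v'}$ commute when $v,v'$ are adjacent. The group $B$ acts on $W$ by translating sites, and we set
\[
G:=W\rtimes B.
\]
Let $I$ consist of $S$ and of letters $a_{j,l}^{\pm1}$ with $j\in J$, $l\in\Z/q\Z$, and let $\FF_k$ be the free group with symmetric generating set $I$. Note that $k$ depends only on $d$. Sending $a_{j,l}$ to $l\in L_{(1,j)}$ makes $G$ a quotient of $\FF_k$, and we use the associated word metric. Right multiplication by $s\in S$ takes $(w,b)$ to $(w,bs)$, while $a_{j,l}$ multiplies $w$ on the right by $l\in L_{(b,j)}$.

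By the normal form theorem \cite{Gre90}, each $w\in W$ has a reduced expression as a product of syllables from the groups $L_v$, unique up to interchanging consecutive syllables with adjacent indices. Let $|w|$ be the number of syllables and $\supp w$ the set of their indices. Let $T(w)$ be the set of indices of those syllables which can be moved to the end. We use the following consequences.
\begin{itemize}
\item[(N1)] Each coset $wL_v$ contains exactly one element $w_0$ with $v\notin T(w_0)$. Its other elements are the reduced products $w_0l$ with $l\in L_v$ non-trivial.
\item[(N2)] The set $T(w)$ is a clique. If $w_0y$ is a reduced product, then every element of $T(w_0y)\setminus\supp y$ belongs to $T(w_0)$ and is adjacent to all of $\supp y$.
\end{itemize}

Since $C_n$ is a clique, $H_n:=\prod_{v\in C_n}L_v$ is a finite subgroup of $W$. Each element of $W$ is uniquely a reduced product $hw$, where $h\in H_n$ and $w$ has no initial syllable with index in $C_n$. We represent the points of $H_n\backslash G$ by the corresponding pairs $(w,b)$.

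Let $Y_n\subset H_n\backslash G$ be the finite set of those $(w,b)$ for which $|w|\le R_n$, and for which $b$ and the sites of $\supp w$ lie in a single ball of radius $R_n$ centred in $D_n$. Its preimage $U_n\subset G$ contains the $R_n$-neighbourhood of $H_n\times D_n$. Finally, we define the $n$-th \emph{core}
\[
\KK_n:=\{(w,b)\in G:\text{for some }g\in B,\ T(w)\text{ contains a spine of }gC_n\text{ and }b\in gD_n\}.
\]

\begin{lem}\label{lem:cores}
The cores have the following properties.
\begin{enumerate}
\item The $R_n$-neighbourhood of $\KK_n$ is a union of sets at mutual distance at least $2$, each contained in a left translate of $U_n$.
\item Let $(w,b)\in Y_m$, $h\in H_m$ and $x=(hw,b)$. If $l<m$ and $\dist(x,\KK_l)\le R_l$, then $|w|\ge\gamma_l/4$. If $l\ge m$ and $w\neq1$, then $x\notin\KK_l$.
\item The set $Y_m$, with the partial action of the letters on it, does not depend on the sets $C_l$ with $l>m$. If $C_m$ is changed only above one site $b_0$, then the part of $Y_m$ where neither $b$ nor any site of $\supp w$ equals $b_0$ is unchanged, and so is the partial action on this part.
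\end{enumerate}
\end{lem}

\begin{proof}
ad (1): Let $(w,b),(w',b')\in\KK_n$ be at distance at most $2R_n+1\le\gamma_n/10$, with spines in $gC_n$ and $g'C_n$. Induction on the distance, using (N1), gives reduced products $w=w_0y$ and $w'=w_0y'$ with $|y|,|y'|\le\gamma_n/10$. The first spine has two elements outside $\supp y$ whose sites are more than $\gamma_n/25$ apart. By (N2) they belong to $T(w_0)$, and Lemma \ref{lem:cliques}(1) gives $T(w_0)\cup\supp y\subset gC_n$. In the same way, $T(w_0)\cup\supp y'\subset g'C_n$.

Lemma \ref{lem:cells}(1) now yields $g=g'$, and $y,y'\in gH_ng^{-1}$. Thus the translate $wg(H_n\times D_n)$, which contains $(w,b)$, is the same for the two points. Grouping the points of $\KK_n$ according to this translate proves (1).

ad (2): If $(w',b')$ is within distance $R$ of $x$, then $\supp w'$ has at most $|w|+R$ elements outside $C_m$. A spine above a cell $gD_l\neq D_m$ has at least $0.49\gamma_l$ elements outside $C_m$. Taking $R=R_l$ proves the first claim.

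For $l\ge m$ we take $R=0$. Since $|w|\le R_m$, the set $T(hw)$ can only contain spines of $C_m$ itself. If it contains one, then (N2) and Lemma \ref{lem:cliques}(1) give $\supp w\subset C_m$, so that $w=1$.

ad (3): Let $v=(b,j)$. The letters $a_{j,l}^{\pm1}$ fix the point $(w,b)$ of $H_m\backslash G$ if $v\in C_m$ and $v$ is adjacent to all of $\supp w$. Otherwise they permute the $q$ distinct points $(w',b)$ with $w'\in wL_v$. For points of $Y_m$ this involves only sites at mutual distance at most $2R_m\le\gamma_m/50$. Above such sites, adjacency does not depend on any $C_l$ with $l\ge m$.
\end{proof}

\subsection{The model operator}

For real functions on any set with a right action of $\FF_k$ we put
\[
Af(x):=\sum_{s\in S}f(xs),\qquad p_jf(x):=\frac1{2q}\sum_{l}\big(f(xa_{j,l})+f(xa_{j,l}^{-1})\big),
\]
\[
M:=A+\Lambda p_*+\eta p_0,\qquad E:=\Lambda+6+\eta/2.
\]
On $\ell^2(G)$ and on $\ell^2(H_m\backslash G)$ each $p_j$ is an orthogonal projection.

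\begin{lem}\label{lem:subcritical}
A finitely supported $f:G\to\R$ satisfies $\langle Mf,f\rangle\le(\Lambda+5)\|f\|^2$ in each of the following cases.
\begin{enumerate}
\item The function $f$ vanishes on all cores.
\item For some $m$, the function $f$ vanishes at all points of cores outside $H_m\times B$, its restriction to $H_m\times B$ is $H_m$-invariant, and $\sum_{b\in D_m}f(1,b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $D\subset B$ let $A_D$ be the adjacency operator of the subgraph spanned by $D$. If $f\in\ell^2(B)$ has the parts $f_1$ on $D$ and $f_2$ off $D$, then $2|S|\|f_1\|\|f_2\|\le\tau\|f_1\|^2+|S|^2\tau^{-1}\|f_2\|^2$. Hence, by \eqref{eq:constants},
\begin{equation}\label{eq:well}
\langle(A+\Lambda\1_D)f,f\rangle\le\langle(A_D+\Lambda+\tau)f_1,f_1\rangle+\tfrac12\Lambda\|f_2\|^2.
\end{equation}

ad (1): On a set of $q$ points, the projection onto the constants differs in norm by $q^{-1/2}$ from the projection onto the indicator function of $q-1$ of the points. By (N1) it follows that $p_*\le P+q^{-1/2}$, where $P$ is multiplication by the indicator function of $\{(w,b):(b,*)\in T(w)\}$. Thus $M\le A+\Lambda P+\tau+\eta$, and the operator on the right acts separately on each set $\{w\}\times B$.

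If $T(w)$ contains a spine of $gC_n$, then $T(w)\subset gC_n$ and $f(w,\cdot)$ vanishes on $gD_n$, so $P$ does not contribute. Otherwise we apply \eqref{eq:well} to the sites of $T(w)$. They span a forest of degree at most $6$, whose adjacency operator has norm at most $2\sqrt5$. In both cases we obtain the bound $\Lambda+2\sqrt5+2\tau+\eta<\Lambda+4.5$.

ad (2): Let $f'$ be the restriction of $f$ to $H_m\times B$, and let $f'':=f-f'$. The bound $\Lambda+4.5$ holds for $f''$ by the above. A coset $wL_v$ is either contained in $H_m$ or meets it in at most one point. Therefore
\[
\langle p_*f',f'\rangle\le\langle(\1_{H_m\times D_m}+q^{-1})f',f'\rangle,\qquad|\langle Mf',f''\rangle|\le\tau\|f'\|\|f''\|.
\]
The first inequality, \eqref{eq:well} and the eigenvalue bound for $\Theta_m$ give the bound $\Lambda+4.5$ for $f'$. The second completes the proof.
\end{proof}

\section{The realisation theorem}\label{sec:real}

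\subsection{Local forms}

To treat random walks and Laplacians at the same time, we allow vector valued functions. Let $\HH$ be a real Hilbert space with a distinguished unit vector $\mathbf e$. For an $\HH$-valued function we write $f=\bar f\mathbf e+f^\perp$ with $f^\perp\perp\mathbf e$, and we identify real functions with multiples of $\mathbf e$.

\begin{defn}
A \emph{local form} $\F$ is a family $(F_a)_{a\in I\cup\{1\}}$ of bounded operators on $\HH$ with $F_{a^{-1}}=F_a^*$. Its norm is $\|\F\|:=\sum_a\|F_a\|$. On every set with a right action of $\FF_k$ it defines the symmetric bilinear form
\[
\F(f,f'):=\sum_{x,a}\langle F_af(xa),f'(x)\rangle,\qquad\F(f):=\F(f,f).
\]
We call $\F$ \emph{symmetrisable} if the following holds for every quotient $G$ of $\FF_k$, every finite subgroup $H<G$ and every finite set $U=HU\subset G$. If $\F\le0$ on the $H$-invariant functions supported in $U$, then $\F\le0$ on all functions supported in $U$.
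\end{defn}

By symmetry, every real function $\chi$ and every finitely supported $f$ satisfy
\begin{equation}\label{eq:ims}
\F(\chi f)=\F(f,\chi^2f)-\frac12\sum_{x,a}\big(\chi(x)-\chi(xa)\big)^2\langle F_af(xa),f(x)\rangle.
\end{equation}

\begin{thm}[Realisation]\label{thm:real}
Let $\F_z$, $z=(u,\beta)$, be a $C^2$ family of symmetrisable local forms, defined near $0\in\R^d\times\R$. Suppose that at $z=0$ the forms $\F_z$, $\partial_{u_j}\F_z$ and $\partial_\beta\F_z$ are within distance $\tau$ of the local forms
\begin{equation}\label{eq:model}
\langle(M-E)\bar f,\bar f\rangle-\|f^\perp\|^2,\qquad\langle(p_j-p_{-j})\bar f,\bar f\rangle,\qquad-\|\bar f\|^2,
\end{equation}
respectively. Let $Q:K\to\R$ be Lipschitz and strongly convex.

Then there are a neighbourhood $\NN$ of $0$ and $c_1>0$ such that, for every sufficiently small $\kappa>0$, some quotient $G$ of $\FF_k$ has the following property. For all $t\in K$ and $(\kappa t,\beta)\in\NN$,
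\[
\F_{\kappa t,\beta}\le0\ \text{ on }\ell^2(G;\HH)\iff\beta\ge\kappa c_1Q(t).
\]
\end{thm}

The proof occupies the rest of this section. Let $\NN$ be a closed cube of side at most $1$, centred at $0$, on which the distances to \eqref{eq:model} are at most $2\tau$.

A convex Lipschitz function on $K$ extends to a convex Lipschitz function on $\R^d$. After replacing $Q$ by $c_1Q$ with $c_1$ small, we may therefore assume that there is $c>0$ such that each $t\in K$ admits $g\in[-\frac12,\frac12]^d$ with
\begin{equation}\label{eq:support}
Q(t')\ge Q(t)+g\cdot(t'-t)+c|t'-t|^2\quad\text{for all }t'\in K.
\end{equation}
For $n\in\N\cup\{\infty\}$ put
\[
\epsilon_n:=2^{-n}\kappa,\qquad z_n(t):=(\kappa t,\kappa Q(t)-\epsilon_n).
\]
For small $\kappa$ these points lie in the interior of $\NN$. We choose the integers $R_n$, and then the subsequence of graphs, so that
\begin{equation}\label{eq:scales}
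2\sup_{z\in\NN}\|\F_z\|\sum_{l\ge n}R_l^{-2}\le\frac{\tau\epsilon_n}4,\qquad\gamma_n\ge\max\Big\{100R_n,\frac8{\tau\epsilon_n}\Big\}.
\end{equation}
In particular, all $\gamma_n$ are large when $\kappa$ is small. Implied constants in this section depend only on the family $\F_z$, on $K$ and on $Q$.

We will choose the sets $C_n$ inductively so that
\begin{equation}\tag{P$_n$}
\F_{z_n(t)}\le0\ \text{ on }\ell^2(Y_n;\HH)\quad\text{for all }t\in K.
\end{equation}
By Lemma \ref{lem:cores}(3) this condition involves only $C_1,\dots,C_n$. Whenever we need a group at an intermediate stage, we choose the later sets arbitrarily.

\begin{lem}\label{lem:monotone}
Let $(u,\beta),(u,\beta+h)\in\NN$ with $h>0$. If $\F_{u,\beta}(f)\le0$, then $\F_{u,\beta+h}(f)\le-\tau h\|f\|^2$.
\end{lem}

\begin{proof}
Integrating $\partial_\beta\F$ gives $\F_{u,\beta+h}(f)\le-h\|\bar f\|^2+2\tau h\|f\|^2$. This suffices if $\|\bar f\|^2\ge3\tau\|f\|^2$. Otherwise, $M-E\le|S|$ yields
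\[
\F_{u,\beta+h}(f)\le(3\tau|S|-1+5\tau)\|f\|^2\le-\tfrac12\|f\|^2.\qedhere
\]
\end{proof}

\subsection{A Hardy inequality}

On $H_m\backslash G$ we define a unit vector and a weight by
\[
\xi:=|D_m|^{-1/2}\1_{\{1\}\times D_m},\qquad\nu(w,b):=\max\{1,|w|\}.
\]
The weight changes by at most $1$ under the action of a letter.

\begin{lem}\label{lem:hardy}
Let $t\in K$.
\begin{enumerate}
\item If \textup{(P$_l$)} holds for all $l$, then $\F_{z_\infty(t)}\le0$ on $\ell^2(G;\HH)$.
\item If \textup{(P$_l$)} holds for all $l<m$, then for every choice of $C_m$ we have
\[
\F_{z_m(t)}(f)\le-\tfrac12\|\nu^{-1/2}f\|^2\quad\text{for all }f\in\ell^2(Y_m;\HH)\text{ with }f\perp\xi.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $m:=\infty$ in case (1), and write $\F:=\F_{z_m(t)}$. Let $l<m$. By (P$_l$), symmetrisability and Lemma \ref{lem:monotone}, we have $\F(f)\le-\frac12\tau\epsilon_l\|f\|^2$ for all $f$ supported in $U_l$. By left invariance and Lemma \ref{lem:cores}(1), the same holds for $f$ supported in the $R_l$-neighbourhood of $\KK_l$.

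Let $\theta_l:=\frac\pi2\min\{1,\dist(\cdot,\KK_l)/R_l\}$. Adding \eqref{eq:ims} for $\cos\theta_l$ and $\sin\theta_l$, we obtain for finitely supported $f$ on $G$ that
\[
\F(f)\le\F(f\cos\theta_l)+\F(f\sin\theta_l)+2\|\F\|R_l^{-2}\|f\|^2.
\]
Given $n<m$, apply this for $l=n,n-1,\dots,1$, each time to the sine part from the preceding step. This produces
\[
f_l:=f\cos\theta_l\prod_{l<i\le n}\sin\theta_i\quad(1\le l\le n),\qquad f_0:=f\prod_{1\le i\le n}\sin\theta_i,
\]
with $\sum_l|f_l|^2=|f|^2$ pointwise. The error at step $l$ is $2\|\F\|R_l^{-2}\sum_{i\le l}\|f_i\|^2$. Hence \eqref{eq:scales} gives
\begin{equation}\label{eq:split}
\F(f)\le\F(f_0)+\tau\|f_0\|^2-\sum_{l=1}^n\frac{\tau\epsilon_l}4\|f_l\|^2.
\end{equation}
If Lemma \ref{lem:subcritical} applies to $\bar f_0$, then the first two terms on the right add up to at most $-(1-3\tau)\|f_0\|^2$.

ad (1): Points $(w,b)\in\KK_l$ satisfy $|w|>\gamma_l/2$, so the support of $f$ meets only finitely many cores. For large $n$, the function $f_0$ thus vanishes on all cores, and $\F(f)\le0$.

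ad (2): Lift $f$ to an $H_m$-invariant function on $U_m$, and take $n=m-1$. By Lemma \ref{lem:cores}(2), $f_0$ agrees with $f$ on $H_m\times B$ and vanishes at all points of cores outside this set. So Lemma \ref{lem:subcritical}(2) applies. Moreover, for $l\ge1$ we have $\nu\ge\gamma_l/4$ on the support of $f_l$, and hence $\tau\epsilon_l/4\ge1/(2\nu)$ there. The claim follows from \eqref{eq:split}.
\end{proof}

\subsection{Prescribing value and slope}

Assume (P$_l$) for all $l<m$. Fix $t\in K$ and $g$ as in \eqref{eq:support}, and abbreviate $z:=z_m(t)$, $\gamma:=\gamma_m$ and $D:=D_m=\{b_1,\dots,b_{|D|}\}$. For $\n=(n_0,\dots,n_d)\in\{0,\dots,|D|\}^{d+1}$ consider the choice
\[
C_m=(D\times\{*\})\cup\{(b_i,j):0\le j\le d,\ i\le n_j\}\cup\{(b_i,-j):1\le j\le d,\ i>n_j\}.
\]
Since $\nu$ is bounded on $Y_m$, Lemma \ref{lem:hardy}(2) shows that $\F_z$ has a unique maximiser $f_\n$ on the hyperplane $\langle f,\xi\rangle=1$ in $\ell^2(Y_m;\HH)$. It satisfies
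\begin{equation}\label{eq:euler}
\F_z(f_\n,f)=\F_z(f_\n)\langle\xi,f\rangle\quad\text{for all }f\in\ell^2(Y_m;\HH).
\end{equation}
We put
\[
\Phi_0(\n):=\F_z(f_\n),\qquad\Phi_j(\n):=(\partial_{u_j}\F_z+g_j\partial_\beta\F_z)(f_\n)\quad(1\le j\le d).
\]

\begin{lem}\label{lem:ground}
We have $\|\nu^{1/2}(f_\n-\xi)\|\le4\eta$. Moreover, for $1\le j\le d$,
\[
\Big|\Phi_0(\n)-\eta\Big(\frac{n_0}{|D|}-\frac12\Big)\Big|\le\frac\eta{10},\qquad\Big|\Phi_j(\n)-\Big(\frac{2n_j}{|D|}-1-g_j\Big)\Big|\le\frac1{10}.
\]
\end{lem}

\begin{proof}
Write $A\xi=6\xi+\xi'$, where $\xi'$ is supported in $\{1\}\times(B\setminus D)$ and $\|\xi'\|\le|S|$. Put $\zeta:=\xi+\Lambda^{-1}\xi'$. Then $\zeta$ is supported in $Y_m$, and $\langle\zeta,\xi\rangle=1$ and $\|\zeta-\xi\|\le\tau$. Since $p_*\xi=\xi$, we have
\begin{equation}\label{eq:trial}
(M-E)\zeta=\eta(p_0-\tfrac12)\zeta+\Lambda^{-1}(A-6)\xi'+p_*\xi'.
\end{equation}
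As $\|p_*\xi'\|=q^{-1/2}\|\xi'\|$, the last two terms together have norm at most $\tau$. It follows that $|\F_z(\zeta,f)|\le\eta\|f\|$ for all $f$.

Let $\phi:=f_\n-\zeta$. The weight $\nu$ equals $1$ on the support of $\zeta$ and at all neighbouring points. So $\nu\phi$ and $\nu^2\phi$ are orthogonal to $\xi$, and \eqref{eq:euler} gives
\[
\F_z(\phi,\nu^2\phi)=-\F_z(\zeta,\nu^2\phi)=-\F_z(\zeta,\phi).
\]
We apply \eqref{eq:ims} with $\chi=\nu$. By (N1), the part of $p_j$ which connects points with different values of $\nu$ is a direct sum of adjacency matrices of stars on $q$ points, divided by $q$. It therefore has norm at most $q^{-1/2}$. By \eqref{eq:constants}, the sum in \eqref{eq:ims} is at most $3\tau\|\phi\|^2$ in absolute value. Lemma \ref{lem:hardy}(2) now yields
\[
\tfrac12\|\nu^{1/2}\phi\|^2\le-\F_z(\nu\phi)\le\eta\|\phi\|+\tfrac32\tau\|\phi\|^2.
\]
Thus $\|\nu^{1/2}\phi\|\le3\eta$, which proves the first claim.

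For $j\in J$, the number $\langle p_j\xi,\xi\rangle$ differs by at most $1/q$ from the proportion of sites $b\in D$ with $(b,j)\in C_m$. The estimate for $\Phi_j$ follows from this, from the first claim and from \eqref{eq:model}. Finally, $\Phi_0(\n)=\F_z(\zeta)+\F_z(\zeta,\phi)$ by \eqref{eq:euler}. The second term is at most $3\eta^2$ in absolute value. By \eqref{eq:trial}, the first is within $5\tau$ of $\eta(\langle p_0\xi,\xi\rangle-\frac12)$.
\end{proof}

\begin{lem}\label{lem:step}
If $\n$ and $\n'$ differ by a unit coordinate vector, then $\Phi_j(\n)-\Phi_j(\n')=O(\gamma^{-1/2})$ for $0\le j\le d$.
\end{lem}

\begin{proof}
The two choices of $C_m$ differ above a single site $b_0$. Put
\[
\chi(w,b):=\min\{1,10\dist(b,b_0)/\gamma\}.
\]
Since $D$ is $6$-regular of girth $\gamma$, the proportion of its vertices with $\chi<1$ is exponentially small in $\gamma$. By \eqref{eq:ims} and \eqref{eq:euler} we get
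\[
\F_z(\chi f_\n)=\Phi_0(\n)+O(\gamma^{-2}),\qquad\langle\chi f_\n,\xi\rangle=1+O(\gamma^{-2}).
\]
Write $\chi f_\n=f'+f''$, where $f''$ is the part on those $(w,b)$ for which $b_0$ is a site of $\supp w$. A syllable above $b_0$ can be created or removed only when $b=b_0$, and there $\chi$ vanishes. Hence $\F_z(f',f'')=0$. Also, $\F_z(f'')\le0$ by Lemma \ref{lem:hardy}(2). Therefore $f:=f'/\langle f',\xi\rangle$ satisfies
\[
\F_z(f)\ge\Phi_0(\n)-O(\gamma^{-2}).
\]

By Lemma \ref{lem:cores}(3), $f$ is also a function on the set $Y_m$ belonging to $\n'$, and every local form takes the same value on $f$ in both spaces. So $\Phi_0(\n')\ge\Phi_0(\n)-O(\gamma^{-2})$. By symmetry, the two values agree up to $O(\gamma^{-2})$.

For $\n''\in\{\n,\n'\}$, Lemma \ref{lem:hardy}(2) and \eqref{eq:euler} now give
\[
\tfrac12\|\nu^{-1/2}(f-f_{\n''})\|^2\le-\F_z(f-f_{\n''})=\Phi_0(\n'')-\F_z(f)=O(\gamma^{-2}).
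\]
On the other hand, $\|\nu^{1/2}(f-f_{\n''})\|=O(1)$ by Lemma \ref{lem:ground}. The Cauchy--Schwarz inequality yields $\|f-f_{\n''}\|=O(\gamma^{-1/2})$. So for $j\ge1$ both $\Phi_j(\n)$ and $\Phi_j(\n')$ are within $O(\gamma^{-1/2})$ of $(\partial_{u_j}\F_z+g_j\partial_\beta\F_z)(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Fix a sequence $(t_m)$ in $K$ such that every point of $K$ is the limit of a subsequence. Suppose that $C_1,\dots,C_{m-1}$ have been chosen, and use the above notation with $t=t_m$.

Extend the functions $\Phi_0+\gamma^{-1/4},\Phi_1,\dots,\Phi_d$ multilinearly over each unit cube of $[0,|D|]^{d+1}$. By Lemma \ref{lem:ground}, for small $\kappa$ the $j$-th function is negative on the face $n_j=0$ and positive on the face $n_j=|D|$. By the Poincar\'e--Miranda theorem they have a common zero. Let $\n$ be a lattice point nearest to it, and define $C_m$ accordingly. Lemma \ref{lem:step} shows that
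\begin{equation}\label{eq:choice}
\Phi_0(\n)=-\gamma^{-1/4}+O(\gamma^{-1/2}),\qquad\Phi_j(\n)=O(\gamma^{-1/2})\quad(1\le j\le d).
\end{equation}

We verify (P$_m$). Let $t'\in K$, $z':=z_m(t')$ and $\phi\perp\xi$. By \eqref{eq:euler},
\[
\F_{z'}(f_\n+\phi)=\F_{z'}(f_\n)+2(\F_{z'}-\F_z)(f_\n,\phi)+\F_{z'}(\phi).
\]
The values of $\nu$ at neighbouring points differ by a factor of at most $2$, and $\|\nu^{1/2}f_\n\|\le2$. So the middle term is $O(|z'-z|)\|\nu^{-1/2}\phi\|$. By Lemma \ref{lem:hardy}(2), the last term is at most $-\frac12\|\nu^{-1/2}\phi\|^2$. The sum of these two terms is therefore at most $O(|z'-z|^2)=O(\kappa^2|t'-t|^2)$. For the first term, Taylor's formula gives
\begin{align*}
\F_{z'}(f_\n)={}&\Phi_0(\n)+\kappa\sum_{j=1}^d\Phi_j(\n)(t_j'-t_j)\\
&+\kappa\,(\partial_\beta\F_z)(f_\n)\big(Q(t')-Q(t)-g\cdot(t'-t)\big)+O(\kappa^2|t'-t|^2).
\end{align*}
We have $(\partial_\beta\F_z)(f_\n)\le-\frac12$ by Lemma \ref{lem:ground}. Using \eqref{eq:support} and \eqref{eq:choice}, we conclude that
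\[
\F_{z'}(f_\n+\phi)\le-\gamma^{-1/4}+O(\gamma^{-1/2})-\big(\tfrac12c\kappa-O(\kappa^2)\big)|t'-t|^2.
\]
This is negative once $\kappa$ is below a threshold which does not depend on $m$. By homogeneity and Lemma \ref{lem:hardy}(2), condition (P$_m$) follows.

Let $G$ be the group defined by the resulting sequence $(C_m)$, and let $\Gamma(z)$ be the supremum of $\F_z$ on the unit sphere of $\ell^2(G;\HH)$. The function $\Gamma$ is continuous. Lemma \ref{lem:hardy}(1) gives $\Gamma(z_\infty(t))\le0$ for all $t\in K$. Lifting $f_\n$ to $U_m$ gives $\Gamma(z_m(t_m))\ge-2\gamma_m^{-1/4}$. By the choice of $(t_m)$, it follows that $\Gamma(z_\infty(t))=0$ for all $t\in K$. Lemma \ref{lem:monotone} turns this into the asserted equivalence.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:kesten} and \ref{thm:surface}}\label{sec:proofs}

Put $r:=\tau/(4d)$. For positive numbers $s=(s_{\pm1},\dots,s_{\pm d})$, define the positive symmetric function $\mu_s$ on $I$ by
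\[
M(s):=M+\sum_{j=1}^d(s_jp_j+s_{-j}p_{-j})=\sum_{a\in I}\mu_s(a)\,a,
\]
where $a$ acts by right translation. If all $s_{\pm j}$ equal $r$, then $M(s)$ is within $\tau/2$ of $M$ as a local form, and $\mu_s$ has total mass $Z:=|S|+\Lambda+\eta+2dr>E$.

\subsection{Random walks and Poincar\'e series}

Here we take $\HH=\R$. For every $E'\in\R$, the local form of $M(s)-E'$ is symmetrisable. Indeed, the function $f^\sharp(x):=(\sum_{h\in H}f(hx)^2)^{1/2}$ is $H$-invariant, and the Cauchy--Schwarz inequality gives $\F(f^\sharp)\ge|H|\F(f)$.

We also recall from \cite{Kes59} that for a finitely supported symmetric $\mu\ge0$ on a group, the norm of the convolution operator equals both the top of its spectrum and $\limsup_n\mu^{*n}(1)^{1/n}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1).

Assume (1). The vectors $t$ for which $\sum_jt_j\varphi_j$ is degenerate form a subspace of $\R^d$. Let $\mathrm{pr}$ be the orthogonal projection onto its orthogonal complement. The pressures at $t$ and at $\mathrm{pr}(t)$ differ by a linear function of $t$. Moreover, $\PP_G$ is Lipschitz with respect to the uniform norm. So (3) follows from Proposition \ref{prop:convex}.

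Assume (3). A linear change of parameters and the addition of constants to the $\varphi_j$ preserve (2). Hence we may suppose that $Q$ itself is Lipschitz and strongly convex. Theorem \ref{thm:real} applies to the forms of
\[
M(s(u))-E\,\e^{\beta/E},\qquad s_{\pm j}(u):=r\,\e^{\pm u_j/r}.
\]
Take $\kappa=E/(c_1n)$ with $n$ large and odd. We obtain a group $G$ such that, on $\ell^2(G)$,
\[
\log\big\|E^{-n}M(s(\kappa t))^n\big\|=Q(t)\quad\text{for all }t\in K.
\]
Since $n$ is odd, formal inversion has no fixed point on $I^n$. So $I^n$ is the symmetric generating set of a free group. This free group maps onto $G$, because some letters of $I$ represent the identity. The function
\[
\varphi_t(a_1\cdots a_n):=\sum_{i=1}^n\log\mu_{s(\kappa t)}(a_i)-n\log E
\]
on $I^n$ is symmetric and affine in $t$. The convolution operator with weights $\e^{\varphi_t}$ is $E^{-n}M(s(\kappa t))^n$. Hence $\PP_G(\varphi_t)=Q(t)$.
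\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kesten}]
ad (1): Apply Theorem \ref{thm:real} to $M(s(u))-E-\beta$ with $s_{\pm j}(u):=r\pm u_j$. The probability measures $Z^{-1}\mu_{s(\kappa t)}$ are affine in $t$ and have spectral radius $(E+\kappa c_1Q(t))/Z$.

ad (2): We use a form of the weighted cogrowth formula (cf.\ \cite{JM20}). The values of $\mu:=\mu_{(r,\dots,r)}$ are rational. Let $m$ be a large common denominator, and replace each pair $a^{\pm1}\in I$ by $m\mu(a)$ copies. We obtain a free group $\FF'$ with a symmetric generating set $I'$ of $mZ$ letters, which maps onto $\FF_k$. Let $\psi^u$ be equal to $1\mp u_j$ on the copies of the letters occurring in $p_{\pm j}$, $1\le j\le d$, and equal to $1$ on all other letters. For $\delta>0$ and $a\in I'$ put
\[
x_a:=\e^{-\delta\psi^u(a)},\qquad y_a:=\frac{x_a}{1-x_a^2},\qquad\Delta:=1+\sum_{a\in I'}x_ay_a,\qquad\vartheta(a):=\frac{y_a}\Delta.
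\]
On every quotient of $\FF_k$, the operator $\sum_a\vartheta(a)a-1$ is a positive multiple of $M(s)-E'$, where
\[
s_{\pm j}=\frac{r\sinh\delta}{\sinh(\delta(1\mp u_j))},\qquad E'=\frac{2\Delta\sinh\delta}m.
\]
At $u=0$ we have, for all $\delta$,
\[
s_{\pm j}=r,\quad\partial_{u_j}s_{\pm j}=\pm r\delta\coth\delta,\quad\partial_{u_j}E'=0,\quad E'=\frac{\e^\delta+(mZ-1)\e^{-\delta}}m.
\]
For large $m$, the equation $E'=E$ thus has a solution $\delta_0=\log(mE)+o(1)$, at which $\partial_\delta E'>0$. After multiplying $u$ and $\delta-\delta_0$ by suitable positive constants, Theorem \ref{thm:real} applies. Together with Lemma \ref{lem:monotone}, it gives a quotient $G=\FF'/N$ and $\kappa',c_1'>0$ with the following property. For $u=\kappa't$ and $\delta$ near $\delta_0+c_1'Q(t)$, the norm of $\vartheta$ on $\ell^2(G)$ is less than $1$ if $\delta>\delta_0+c_1'Q(t)$, and greater than $1$ if $\delta<\delta_0+c_1'Q(t)$.

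Consider $h(w):=\e^{-\delta\psi^u(w)}$ on $\FF'$. Using $y_a/x_a=1+x_ay_a$, one checks that
\[
\Delta\,h(w)-\sum_{a\in I'}y_ah(wa)=\1_{\{1\}}(w).
\]
Near $(0,\delta_0)$ we have $x_a=O(1/m)$. For large $m$, therefore, $h\in\ell^2(\FF')$, and the norm of $\vartheta$ on $\ell^2(\FF')$ is at most $2\sqrt{mZ}\max_ay_a<1$. Consequently $h=\Delta^{-1}\sum_{n\ge0}\vartheta^{*n}$, and
\[
\sum_{w\in N}\e^{-\delta\psi^u(w)}=\Delta^{-1}\sum_{n\ge0}\vartheta^{*n}(N).
\]
The series on the right converges if the norm of $\vartheta$ on $\ell^2(G)$ is less than $1$, and diverges if it is greater than $1$. Hence $\delta(N,\psi^{\kappa't})=\delta_0+c_1'Q(t)$.
\end{proof}

\subsection{Hyperbolic surfaces}

Take a sphere with $2k$ holes indexed by $I$, and glue the hole $a$ to the hole $a^{-1}$. This gives a closed orientable surface $\mathcal S$ of genus $k$, with $k$ distinguished curves and an epimorphism $\pi_1(\mathcal S)\to\FF_k$. Complete these curves to a pants decomposition. Let $\varepsilon>0$ and $s_{\pm j}(u):=r\pm u_j$. We define $X_u$ in Fenchel--Nielsen coordinates by taking all twists zero, the lengths of the distinguished curves equal to
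\[
\ell_a:=\pi\varepsilon\,\mu_{s(u)}(a),
\]
and all other lengths equal to $1$. The area of $X_u$ is $4\pi(k-1)$.

For small $\varepsilon$, the collar theorem \cite[Chapter 4]{Bus92} provides disjoint collars around the distinguished curves, with metrics
\[
\frac{dx^2}{x^2+\ell_a^2}+(x^2+\ell_a^2)\,d\theta^2,\qquad|x|\le\tfrac12,\quad\theta\in\R/\Z.
\]
We identify their complement with a fixed compact surface $P$, whose boundary circles are parametrised by $\theta$. This can be done so that its metric $g_\ell$ depends smoothly on $\ell=(\ell_a)$ up to and including $\ell=0$. Indeed, each pair of pants is the double of a right-angled hexagon. Its three seams and the curves $|x|=\frac12$ vary smoothly as boundary lengths decrease to $0$, when seams become asymptotic and these curves become horocycles.

Let $\HH:=H^1(P)$, let $\mathbf e$ be the constant function $1$, and let $\bar f$ be the mean of $f$ with respect to $g_0$. We use the norm
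\[
\|f\|^2:=\bar f^{\,2}+\frac1\varepsilon\Big(\int_P|\nabla f|^2_{g_0}+\sum_{a\in I}\mathcal E_a(f)\Big),\qquad\mathcal E_a(f):=\sum_{n\in\Z}2\pi|n|\,|\hat f_a(n)|^2,
\]
where $\hat f_a(n)$ are the Fourier coefficients of $f$ on the boundary circle $a$.

For a quotient $G$ of $\FF_k$, the corresponding cover $\hat X_u$ consists of copies of $P$ indexed by $G$, and the copies $g$ and $ga$ are joined by a collar. Put
\[
\lambda:=\frac{\varepsilon(Z-E-\beta)}{4\pi(k-1)},\qquad\F_{u,\beta}(f):=\frac1\varepsilon\max_\Psi\int_{\hat X_u}\big(\lambda\Psi^2-|\nabla\Psi|^2\big).
\]
The maximum is taken over all $\Psi\in H^1(\hat X_u)$ which agree with $f\in\ell^2(G;\HH)$ on the copies of $P$. It exists for small $\varepsilon$, because the Dirichlet spectrum of a collar is bounded below by $1/4$. As a sum of contributions from single copies of $P$ and single collars, $\F_{u,\beta}$ is a local form whose coefficients do not depend on $G$.

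\begin{lem}\label{lem:surface}
For sufficiently small $\varepsilon$, the family $\F_{u,\beta}$ satisfies the hypotheses of Theorem \ref{thm:real}.
\end{lem}

\begin{proof}
For a finite subgroup $H$, the function $\Psi^\sharp:=(\sum_{h\in H}(\Psi\circ h)^2)^{1/2}$ satisfies
\[
\int(\Psi^\sharp)^2=|H|\int\Psi^2,\qquad\int|\nabla\Psi^\sharp|^2\le|H|\int|\nabla\Psi|^2.
\]
So the forms are symmetrisable. It remains to show that, as $\varepsilon\to0$, the difference between $\F_{u,\beta}$ and
\begin{equation}\label{eq:limit}
\big\langle(M(s(u))-E-\beta)\bar f,\bar f\big\rangle-\|f^\perp\|^2
\end{equation}
tends to $0$ in $C^1$ on a fixed small cube around the origin.

We begin with uniform convergence. For $f\in\HH$ with $\|f\|\le1$, the Poincar\'e inequality shows that $f-\bar f$ is $O(\sqrt\varepsilon)$ in the usual norm of $H^1(P)$. By the trace inequality, its boundary values are $O(\sqrt\varepsilon)$ in $L^2$. Hence $P$ contributes
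\[
\frac\lambda\varepsilon\operatorname{area}(P)\,\bar f^{\,2}-\frac1\varepsilon\int_P|\nabla f|^2_{g_0}+o(1).
\]
A collar is conformal to a flat cylinder of circumference $1$ and length $\pi/\ell_a+O(1)$. Let $\Psi_0$ be the harmonic function on it whose boundary values come from $f,f'\in\HH$, both of norm at most $1$. Separation of variables gives
\[
\frac1\varepsilon\int|\nabla\Psi_0|^2=\mu_{s(u)}(a)(\bar f-\bar f')^2+\frac1\varepsilon\big(\mathcal E_a(f)+\mathcal E_{a^{-1}}(f')\big)+o(1).
\]
The area form of the collar is $dx\,d\theta$. For fixed $x\neq0$, the mean of $\Psi_0$ over the circle at $x$ differs by $o(1)$ from its mean over the nearer boundary circle, and the other Fourier modes are $O(\sqrt\varepsilon)$ in $L^2$. Thus
\[
\int\Psi_0^2=\tfrac12(\bar f^{\,2}+\bar f'^{\,2})+o(1).
\]
By the lower bound on the Dirichlet spectrum, passing from $\Psi_0$ to the maximiser changes the contribution of the collar by $O(\lambda^2/\varepsilon)=O(\varepsilon)$. Adding all contributions, we find that $\F_{u,\beta}$ is within $o(1)$ of the local form
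\[
(Z-E-\beta)\|\bar f\|^2-\frac12\sum_{g,a}\mu_{s(u)}(a)\big(\bar f(g)-\bar f(ga)\big)^2-\|f^\perp\|^2,
\]
which is \eqref{eq:limit}.

Next, the first and second derivatives of $g_\ell$, $\log(x^2+\ell_a^2)$ and $\lambda/\varepsilon$ with respect to $(u,\beta)$ are bounded uniformly in $\varepsilon$. This bounds the derivatives of the contribution of $P$. Equip the space $H^1$ of a collar with the squared norm $\int\Psi^2+\varepsilon^{-1}\int|\nabla\Psi|^2$, computed at $u=0$. In this norm the form $\varepsilon^{-1}\int(\lambda\Psi^2-|\nabla\Psi|^2)$ and its first two derivatives are uniformly bounded, and the form is uniformly negative definite on $H_0^1$. By the above, the map $(f,f')\mapsto\Psi_0$ at $u=0$ is also uniformly bounded. The maximum over $\Psi_0+H_0^1$ is a Schur complement, so it is smooth in $(u,\beta)$ with uniformly bounded derivatives up to order two. Uniform convergence together with bounded second derivatives gives convergence in $C^1$.
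\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We use the following formula \cite[Theorem 2.17]{Sul87}. If a torsion-free Fuchsian group has critical exponent $\delta$, then the bottom $\lambda_0$ of the spectrum of its quotient surface equals $\delta(1-\delta)$ for $\delta\ge\frac12$, and equals $\frac14$ otherwise.

First let $Q$ be Lipschitz and strongly convex. Fix $\varepsilon$ as in Lemma \ref{lem:surface}, so small that $0<\lambda<\frac14$ near $\beta=0$. Write $\lambda=\delta(1-\delta)$ with $\delta>\frac12$. Then $\delta$ is a smooth function of $\beta$ with positive derivative. Replacing the parameter $\beta$ by $(\delta(\beta)-\delta(0))/\delta'(0)$ does not affect the hypotheses of Theorem \ref{thm:real}.

We have $\F_{u,\beta}\le0$ on $\ell^2(G;\HH)$ if and only if $\lambda\le\lambda_0(\hat X_u)$. Let $G$ be the group given by Theorem \ref{thm:real}, and let $N$ be the kernel of $\pi_1(\mathcal S)\to G$. It follows that
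\[
\delta(N,X_{\kappa t})=\delta(0)+\delta'(0)\kappa c_1Q(t)>\tfrac12\quad\text{for all }t\in K.
\]

Now let $Q$ be Lipschitz and semiconvex. For large $C$, the function
\[
\tilde Q(t,y):=Q(t)+C|t|^2-|t|^4+y^2-Cy
\]
is Lipschitz and strongly convex on $K\times[0,\max_K|t|^2]$, and $\tilde Q(t,|t|^2)=Q(t)$. We realise $\tilde Q$ in dimension $d+1$ and restrict the resulting family to $y=|t|^2$.

Conversely, let $N$ and $(X_t)$ be as in the theorem. Represent $(X_t)$ by a smooth family of metrics on $\mathcal S$, and lift these to the cover. Since $\mathcal S$ is compact, the logarithm of the Rayleigh quotient of a non-constant test function on the cover has first and second derivatives in $t$ which are bounded on $K$ independently of the function. Take the infimum over all test functions. Either $\lambda_0\equiv0$, and then $Q$ is constant, or $-\log\lambda_0$ is Lipschitz and semiconvex on $K$. In the second case, $\delta=\frac12+(\frac14-\lambda_0)^{1/2}$ is a smooth increasing function of $-\log\lambda_0$ on the compact range of the latter. Hence $\delta$, and with it $Q$, is Lipschitz and semiconvex.
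\end{proof}

\end{document}
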